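# Cut points in all asymptotic cones force sublinearly Morse rays, but not Morse rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an infinite finitely generated group has cut points in all its asymptotic cones if and only if it contains a sublinearly Morse ray. Both conditions are equivalent to the quasi-redirecting poset having more than one point. We then construct such a group with no Morse geodesic. Thus cut points in all cones do not characterize the existence of Morse geodesics, and a question of Qing and Rafi has a negative answer for Cayley graphs.

## 1. Introduction

A finitely generated group is *constricted* if all its asymptotic cones have cut points. A group with a Morse geodesic is constricted [DMS]. This paper settles whether the converse holds.

Olshanskii, Osin and Sapir describe the existence of a Morse quasi-geodesic as an a priori stronger property [OOS, §1.3]. Behrstock and Druţu asked for a converse in the CAT(0) setting [BD, Question 6.10]. The converse is known in the following cases.

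- It holds for CAT(0) groups, by Kent and Ricks [KR]; see also [PSZ].
- Druţu, Spriano and Zbinden [DSZ] proved it for groups acting properly and coboundedly on a space with an invariant, undirected, navigable path system. These include Helly, Coxeter and hierarchically hyperbolic groups.
- There are constricted torsion groups with graded small cancellation presentations [OOS], and these have no Morse *elements*. However, Fink [F] showed that graded small cancellation quotients of $F_4$ do contain Morse *geodesics*.

To my knowledge, the general case has remained open.

A related problem concerns the quasi-redirecting poset $P(G)$. Qing and Rafi ask whether the absence of Morse geodesics forces this poset to be a single point [QR, Question 4.4]. The answer is yes for cocompactly cubulated groups [GQV]. Nguyen [N] proved that $P(G)$ is a point if $G$ has linear divergence, that is, if *no* cone has a cut point.

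**Theorem A.** *For an infinite finitely generated group $G$, the following are equivalent.*

1. *Every asymptotic cone of $G$ has a cut point.*
2. *The $\kappa$-Morse boundary $\partial_\kappa G$ is nonempty for some sublinear function $\kappa$.*
3. *$P(G)$ has more than one point.*

**Theorem B.** *For every unbounded sublinear function $\kappa$ there is a torsion-free two-generator group $G$ with $\partial_\kappa G\ne\emptyset$ that contains no Morse geodesic ray.*

For bounded $\kappa$, being $\kappa$-Morse means being Morse, so Theorem B is sharp. A Morse quasi-geodesic ray or line yields a Morse geodesic ray by Arzelà–Ascoli. The two theorems therefore give:

**Corollary C.** *There is a constricted group $G$ with no Morse quasi-geodesic ray or line. Its poset $P(G)$ has more than one point.*

"Every" cannot be replaced by "some" in Theorem A. Osin and Ould Houcine [OO] constructed a finitely presented group having cones both with and without cut points. By Theorem A its poset is a point, although its divergence is not linear. So the converse of Nguyen's theorem fails.

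The groups in Theorem B are built from infinitely many relations. I do not know whether a finitely presented example exists.

**Method.** Qing and Zalloum [QZ] prove minimality and a compactness criterion for $\partial_\kappa$ of a CAT(0) group by the following device. They translate a Morse line to a prescribed point, and keep whichever half leads away from the base point.

We apply this device to finite configurations extracted from cut points, which we call *gates*, and iterate it through all scales. No Morse line is needed at the start, because the iteration creates the ray. It produces the rays in both theorems.

For Theorem B we also use small cancellation over hyperbolic groups, with relators of a type going back to Olshanskii [O]. The steps alternately protect the axis of one of the two generators, and create detours around all geodesics that avoid its translates.

## 2. Definitions

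Let $X$ be a Cayley graph, viewed as a geodesic space. Let $o$ be the identity vertex and put $|x|=d(o,x)$. Balls $B(x,r)$ and neighbourhoods $\mathcal N_r(\cdot)$ are closed. A $(q,Q)$-quasi-geodesic is a continuous path $\beta$ with
$$|s-t|/q-Q\le d(\beta(s),\beta(t))\le q|s-t|+Q.$$
A *ray* is a quasi-geodesic ray starting at $o$.

A *sublinear function* is a nondecreasing concave $\kappa:[0,\infty)\to[1,\infty)$ with $\kappa(t)/t\to0$. It satisfies $\kappa(2t)\le2\kappa(t)$.

A ray $\gamma$ is *$\kappa$-Morse* if for each $(q,Q)$ there is $m$ such that
$$d(z,\gamma)\le m\,\kappa(|z|)$$
for every point $z$ of every $(q,Q)$-quasi-geodesic with ends on $\gamma$. This is equivalent to the other usual definition [QRT, Proposition 3.10]. The boundary $\partial_\kappa G$ consists of equivalence classes of such rays. *Morse* means $\kappa\equiv1$.

For rays $\alpha,\beta$, write $\alpha\preceq\beta$ if there is $(q,Q)$ such that arbitrarily long initial segments of $\alpha$ extend to $(q,Q)$-rays sharing a tail with $\beta$. The poset of this preorder is $P(G)$ [QR]. It is a point exactly when $\alpha\preceq\beta$ for all $\alpha,\beta$.

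*Stretching a ball by $\lambda\ge1$* means multiplying lengths inside it by $\lambda$. The resulting geodesic metric satisfies $d\le d_\lambda\le\lambda d$.

A *$J$-path* is a concatenation of at most $J$ paths, each a $(J,J)$-quasi-geodesic.

**Definition.** A *$(J,r,\rho)$-gate* is a pair of vertices $x^\pm$ with $|x^\pm|=r$ such that every $J$-path from $x^-$ to $x^+$ inside $B(o,Jr)$ meets $B(o,\rho)$.

A gate remains a gate if $J$ is decreased or $\rho$ is increased.

## 3. Proof of Theorem A

### 3.1 From gates to a ray

**Proposition 3.1.** *Let $\kappa$ be sublinear. Suppose that, for each $J$, a $(J,r,\kappa(r))$-gate exists for all large integers $r$. Then $X$ contains a $\kappa$-Morse geodesic ray.*

*Proof.* Choose an integer $r_0$ and a nondecreasing function $J(r)\to\infty$ such that, for all integers $r\ge r_0$, we have $J(r)\ge10$, $20\kappa(r)\le r$, and a $(J(r),r,\kappa(r))$-gate exists.

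**Construction.** Start at a vertex $x_0$ of norm $r_0$. Given $x_n$, put
$$r_n=|x_n|,\qquad \rho_n=\kappa(r_n),\qquad J_n=J(r_n),\qquad B_n=B(x_n,\rho_n).$$
Call a path *$(n,k)$-tame* if it lies in $B(x_n,J_nr_n)$ and is a concatenation of at most $k$ $(J_n,J_n)$-quasi-geodesics.

Translate a $(J_n,r_n,\rho_n)$-gate by $x_n$. At least one of its two points, say $y_n$, cannot be reached from $o$ by an $(n,5)$-tame path missing $B_n$. Otherwise two such paths together would contradict the gate property.

Let $x_{n+1}$ be the vertex at distance $\lceil10\rho_n\rceil$ from $x_n$ on a geodesic $[x_n,y_n]$. Then $r_{n+1}\le r_n+11\rho_n\le2r_n$, so $\rho_{n+1}\le2\rho_n$. Hence $B_{n+1}$ misses $B_n$ and lies in $B(x_n,r_n)\subset B(o,2r_n)$. It follows that

$(*)$ *every $(n,3)$-tame path from $o$ to $B_{n+1}$ meets $B_n$.*

Indeed, such a path extends to $x_{n+1}$ and then to $y_n$ by two geodesics in $B(x_n,r_n)\setminus B_n$.

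Applying $(*)$ to $[o,x_{n+1}]$ gives $r_{n+1}\ge r_n+8\rho_n$. So the construction continues and $r_n\to\infty$. The intervals $I_n=[r_n-\rho_n,r_n+\rho_n]$ are disjoint and increasing, and $I_n\cup I_{n+1}$ has diameter at most $14\rho_n$.

By $(*)$ and downward induction, a geodesic $[o,x_k]$ meets $B_n$ for all $n\le k$. A subsequential limit of these geodesics is a geodesic ray $\gamma$. It meets each $B_n$ at a point $\gamma(t_n)$ with $t_n\in I_n$.

**The ray is $\kappa$-Morse.** Fix $(q,Q)$. Choose $n_0$ so that, for $n\ge n_0$, every $(q,Q)$-quasi-geodesic with ends in $B(o,2r_n)$ is $(n,1)$-tame. Let $\beta$ be a $(q,Q)$-quasi-geodesic from $\gamma(s)$ to $\gamma(t)$, with $s\le t$. The indices $n\ge n_0$ with $I_n\subset(s,t)$ form a possibly empty interval $n_1,\dots,n_2$.

We claim that $\beta$ visits $B_{n_1},\dots,B_{n_2}$ in this order. We have $t\le\max I_{n_2+1}\le2r_{n_2}$. Apply $(*)$ to the concatenation of $\gamma[0,s]$, $\beta$, and the segment of $\gamma$ from $\gamma(t)$ to $\gamma(t_{n_2+1})$. The first and last pieces miss $B_{n_2}$, so $\beta$ meets it. If an initial part of $\beta$ ends in $B_{n+1}$ and $n\ge n_1$, apply $(*)$ to $\gamma[0,s]$ followed by that part. It follows that this part meets $B_n$, which proves the claim.

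These visits cut $\beta$ into subpaths, or leave it whole if there are no such indices. The ends $w,w'$ of each subpath satisfy one of the following.

- Both lie in $B(o,2r_{n_0})$.
- For some $n$, both lie in $B_n\cup B_{n+1}\cup\gamma[\min I_n,\max I_{n+1}]$.

In the second case $|w|\ge r_n/2$, so $\rho_n\le2\kappa(|w|)$. In both cases
$$d(w,\gamma)+d(w,w')\le C_1\kappa(|w|),$$
with $C_1$ independent of $\beta$. Every point $z$ of the subpath therefore has $d(z,w)\le C_2\kappa(|w|)$. By sublinearity, either $|w|$ is bounded or $|z|\ge|w|/2$. Hence $\kappa(|w|)\le C_3\kappa(|z|)$, and $d(z,\gamma)\le(C_1+C_2)C_3\,\kappa(|z|)$. ∎

### 3.2 Proof that (1) implies (2)

Let $\mathcal C$ be a cone with a cut point, and denote its base point also by $o$. By homogeneity, there is $h>0$ such that each $y\in\mathcal C$ separates two points at distance $h$ from $y$. If $y\ne o$, then $y$ separates one of them, say $z$, from $o$. Thus $|z|=|y|+h$, and $y,z$ lie in the same component of $\mathcal C\setminus\{o\}$. So every component of $\mathcal C\setminus\{o\}$ is unbounded.

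Fix $J$. Suppose there are integers $r_i\to\infty$ with no $(J,r_i,r_i/J)$-gate. In a cone with scales $r_i$, choose points of norm greater than $1$ in two different components of $\mathcal C\setminus\{o\}$. Represent them by vertices $y_i^\pm$, and let $x_i^\pm\in[o,y_i^\pm]$ have norm $r_i$.

The limits of the $x_i^\pm$ lie in different components. But $x_i^-$ and $x_i^+$ are joined by a $J$-path in $B(o,Jr_i)\setminus B(o,r_i/J)$. The ultralimit of these paths is a path missing $o$, a contradiction.

Hence there is a function $J(r)\to\infty$ such that $(J(r),r,r/J(r))$-gates exist for all large integers $r$. Choose a sublinear function $\kappa$ with $\kappa(r)\ge r/J(r)$ for these $r$, and apply Proposition 3.1.

### 3.3 Proof that (2) implies (3)

Let $\gamma$ be $\kappa$-Morse and let $\beta\preceq\gamma$. Initial segments of $\beta$ lie on uniform quasi-geodesics with ends on $\gamma$. So $d(z,\gamma)\le m\kappa(|z|)$ for some $m$ and all $z\in\beta$.

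If $P(G)$ were a point, this would apply to both halves of a bi-infinite geodesic through $o$. In an asymptotic cone, a line through the base point would then lie in a bi-Lipschitz ray issuing from the base point. This is impossible.

### 3.4 Proof that (3) implies (1)

Suppose a cone $\mathcal C$ with scales $s_i$ has no cut point. Let $\alpha,\beta$ be $(q,Q)$-rays. We show that $\alpha\preceq\beta$.

The limits of $\alpha(s_i)$ and $\beta(s_i)$ lie in the connected set $\mathcal C\setminus\{o\}$. They are therefore joined by a finite chain of points $z_j$ with $d(z_j,z_{j+1})<\frac12\min(|z_j|,|z_{j+1}|)$. Join representatives of these points by geodesics. We obtain $C,\eta>0$ and arbitrarily large $s$ such that $\alpha(s)$ and $\beta(s)$ are joined by a path of length at most $Cs$ missing $B(o,2\eta s)$. After decreasing $\eta$, the tail $\beta[s,\infty)$ also misses this ball.

Stretch the ball by $\lambda=3+C/\eta$. On $[0,s]\times[s,\infty)$ define
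$$F(t,u)=t-u+2q\,d_\lambda(\alpha(t),\beta(u)).$$
Since $F\to\infty$ as $u\to\infty$, it attains its minimum at some $(t_0,u_0)$. This minimum is at most $F(s,s)\le2qCs$.

If $|\alpha(t)|\le\eta s$, then
$$d_\lambda(\alpha(t),\beta(u))\ge(u/q-Q-\eta s)+(\lambda-1)\eta s.$$
For large $s$ this gives $F(t,u)\ge2q((\lambda-2)\eta s-Q)>2qCs$. Hence $|\alpha(t_0)|>\eta s$.

Let $\zeta$ follow $\alpha[0,t_0]$, then a $d_\lambda$-geodesic to $\beta(u_0)$ at $d_\lambda$-speed $1/(2q)$, and then $\beta[u_0,\infty)$. For $x=\alpha(t)$ and $y=\beta(u)$ with $t\le t_0$ and $u\ge u_0$, the time along $\zeta$ from $x$ to $y$ is
$$F(t_0,u_0)-t+u\le F(t,u)-t+u=2q\,d_\lambda(x,y).$$
The same bound holds if one of $x,y$ is on the middle piece: take $t=t_0$ or $u=u_0$ and use the triangle inequality. It is an equality if both are on the middle piece.

Thus $\zeta$ is a $(2q\lambda,2Q)$-ray. The constants do not depend on $s$, so $\alpha\preceq\beta$. This proves Theorem A. ∎

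## 4. One small cancellation step

For a word $W$, a *$W$-line* is a bi-infinite path labelled $\cdots WWW\cdots$. Call a group $H=\langle a,b\rangle$ *good* if:

- it is torsion-free and hyperbolic;
- all $a$-lines and $b$-lines are geodesics;
- no $a$-line is at finite Hausdorff distance from a $b$-line.

Let $H$ be good, with $\delta$-hyperbolic Cayley graph $X$. A geodesic segment, or its label, is *$T$-thin* if no two of its points at distance at least $T$ lie within $2\delta$ of a common $a$-line.

A path of length $\ell$ is *bypassed* if its ends are joined by a path of length at most $1000\ell$ that misses the ball of radius $\ell/5$ about its midpoint.

**Proposition 4.1.** *Let $H$ be good. For each sufficiently large $T$ and each $J$, there is $D$ with the following property. For every sufficiently large integer $L$, there is a good quotient $H'$ of $H$, with Cayley graph $X'$, such that:*

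1. *$X\to X'$ maps balls of radius $100L$ isometrically onto balls;*
2. *for every $r\ge0$, every $J$-path in $X'$ from $a^{-r}$ to $a^r$ meets $B(o,D)$;*
3. *every $T$-thin word of length $L$, in particular $b^L$, labels a bypassed path in $X'$.*

It is essential that $D$ does not depend on $L$. The proof occupies the rest of this section.

### 4.1 Tools

We use four standard facts about a torsion-free hyperbolic group; see [BH, Chapters III.H and III.Γ] and [O].

**(F1)** For each $(q,Q)$ there is $E$ with the following property. Suppose two $(q,Q)$-quasi-geodesics have corresponding ends within $D$. Then they are at Hausdorff distance at most $D+E$, and points of one that are farther than $D+E$ from its ends lie within $E$ of the other. Bi-infinite $(q,Q)$-quasi-geodesics at finite Hausdorff distance are within $E$ of each other.

**(F2)** For each $C$ there is $C'$ with the following property. Suppose a broken geodesic has Gromov products at most $C$ at its corners, and its interior segments are longer than $C'$. Then it is a $(2,C')$-quasi-geodesic. The length of a subpath with $j$ corners exceeds the distance between its ends by at most $C'j$.

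**(F3)** Each nontrivial element lies in a unique maximal cyclic subgroup, which is quasiconvex and malnormal. The $D$-neighbourhoods of two distinct cosets of it intersect in a set of diameter bounded in terms of $D$.

**(F4)** Call a nonempty word $W$ *cyclically minimal* if it is shortest in its conjugacy class. Subpaths of a $W$-line of length at most $|W|$ are then geodesic. All such lines are quasi-geodesics with constants depending only on $X$. (For long $W$ they are local geodesics, and there are finitely many short $W$.)

We also use one small cancellation theorem. Let $\mathcal R$ be a finite set of words, closed under inversion and cyclic shifts. A prefix $U$ of $R\in\mathcal R$ is an *$\varepsilon$-piece* if some $R'\in\mathcal R$ has a prefix $U'$ such that, in $H$,
$$U'=sUs',\qquad |s|,|s'|\le\varepsilon,\qquad sRs^{-1}\ne R'.$$
Condition $C(\varepsilon,\mu,\rho)$ says that each $R\in\mathcal R$ is geodesic, has length at least $\rho$, and has all its $\varepsilon$-pieces shorter than $\mu|R|$.

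**Theorem 4.2** ([OOS, Lemma 4.6], restated in terms of words). *Suppose $\mathcal R$ satisfies $C(\varepsilon,\mu,\rho)$ over a $\delta$-hyperbolic group $H$, with $\varepsilon>2\delta$, $\mu\le0.01$ and $\rho>10^6\varepsilon/\mu$. Let $K$ be its normal closure.*

*(a) $H/K$ is hyperbolic with constant at most $4\max_{R\in\mathcal R}|R|$.*

*(b) Let $q_1,\dots,q_t$, with $t\le12$, be geodesic words in $H$ whose product lies in $K\setminus\{1\}$. Then there are $R\in\mathcal R$ and possibly empty subwords $V_i$ of cyclic shifts of $R$ with*
$$\textstyle\sum_i|V_i|>(1-23\mu)|R|.$$
*For each nonempty $V_i$, some subword of $q_i$ equals $s_iV_is_i'$ in $H$, where $|s_i|,|s_i'|\le\varepsilon$.*

### 4.2 The relators

Let $Z$ be the maximal cyclic subgroup containing $a$. "Coset" will mean left coset of $Z$. Each coset is at uniformly bounded Hausdorff distance from the $a$-line through any of its points.

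For large $T$, all the words $b^m$ are $T$-thin. Otherwise arbitrarily long $b$-segments stay uniformly close to cosets. By pigeonhole, $b^iv$ and $b^jv$ then lie in one coset for some $v$ and some $i\ne j$. So $v^{-1}b^{j-i}v\in Z$, contrary to goodness.

Fix such a $T$, and say *thin* for $T$-thin. By (F3) and slimness of quadrilaterals, there is a function $f$ such that
$$\operatorname{diam}(\sigma\cap\mathcal N_D(Y))\le f(D)\tag{4.1}$$
whenever $Y$ is a coset and $\sigma$ is either a thin segment or an $a$-segment whose vertices are not in $Y$.

In particular, Gromov products are uniformly bounded at corners between a thin segment and a geodesic with both ends in one coset. Let $C'$ be the resulting constant in (F2). Let $E$ be the constant in (F1) for $(2,C')$-quasi-geodesics. Fix an integer
$$N>\max\{C',\ 2E+2f(2E+1)\}.$$

**Convention.** From now on, $O(1)$ denotes a quantity bounded in terms of $X,T,N$ and any indicated subscripts. It never depends on $L$. Each statement is made for $L$ sufficiently large in terms of these data.

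Call thin words $u,u'$ of length $L$ equivalent if $u'\in Zu^{\pm1}Z$. If $u'=zu^{\pm1}z'$ with $z,z'\in Z$, then (F2) gives
$$|z|+|z'|\le2C'.\tag{4.2}$$
Let $\mathcal U$ contain one word from each class. For $u\in\mathcal U$ put
$$h_u=u\,a^{N+1}\,u\,a^{N+2}\cdots u\,a^{N+1000}.$$
Let $\Lambda_u$ be the $h_u$-line on which a period starts at $o$. Call its displayed $a$-segments *markers*. By (F2), $\Lambda_u$ is a $(2,C')$-quasi-geodesic.

**Lemma 4.3.** *Fix $D$. Let $u,u'\in\mathcal U$ and $g\in H$. If $\mathcal N_D(g\Lambda_u)\cap\mathcal N_D(\Lambda_{u'})$ contains two points at distance at least $5L$, then $u=u'$ and $g\in\langle h_u\rangle$.*

*Proof.* By (F1), three consecutive markers $\tau_1,\tau_2,\tau_3$ of $g\Lambda_u$ lie within $E$ of $\Lambda_{u'}$. Let $Y_i$ be the coset containing the vertices of $\tau_i$.

By (F1) again, a subpath of $\Lambda_{u'}$ of length at least $N-2E$ lies within $2E$ of $\tau_i$. It contains a portion of a single segment of length at least $(N-2E)/2>f(2E+1)$. By (4.1), that segment is a marker $\tau_i'$ with vertices in $Y_i$.

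We have $d(\tau_i',\tau_j')=|i-j|L+O(1)$. So by (F2) these three markers are consecutive on $\Lambda_{u'}$, in one of the two directions.

The thin segment between $\tau_1$ and $\tau_2$ runs from some $x\in Y_1$ to $xu\in Y_2$. By (4.1), $Y_1\ne Y_2$. The thin segment between $\tau_1'$ and $\tau_2'$ runs from some $x'\in Y_1$ to $x'(u')^e\in Y_2$, where $e=\pm1$. Thus $u$ and $u'$ are equivalent, and $u=u'$.

By malnormality, only the identity stabilizes both $Y_1$ and $Y_2$. If $e=-1$, then $x'u^{-1}x^{-1}$ swaps these cosets. It then has order two, which is impossible. So $e=1$. Now $x'x^{-1}$ stabilizes both cosets, and therefore $x'=x$.

The same argument applies to $Y_2$ and $Y_3$. Hence $\tau_2=\tau_2'$ as oriented segments. The markers of a given length on $\Lambda_u$ form one $\langle h_u\rangle$-orbit, so $g\in\langle h_u\rangle$. ∎

Let $R_u$ be a cyclically minimal word conjugate to $h_u$. By (F2), the stable length of $h_u$ is at least $1000L-O(1)$. Therefore
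$$|R_u|=1000L+O(1).$$
Let $A_u$ be an $R_u$-line that $h_u$ shifts by one period. It is at Hausdorff distance $O(1)$ from $\Lambda_u$, by (F1) and (F4). So Lemma 4.3 also holds with $A_u,A_{u'}$ in place of $\Lambda_u,\Lambda_{u'}$.

Call the translates of the $A_u$ *relator lines*. By (F4) and the Morse lemma, an arc of a relator line whose ends are at distance at most $900L$ is geodesic.

Let $\mathcal R$ consist of the cyclic shifts of all $R_u^{\pm1}$, and put $\varepsilon=2\delta+1$.

**Lemma 4.4.** *$\mathcal R$ satisfies $C(\varepsilon,0.01,999L)$.*

*Proof.* Only the condition on pieces needs checking. Suppose $U'=sUs'$ for prefixes $U,U'$ of $R,R'$, with $|s|,|s'|\le\varepsilon$ and $|U|\ge0.01|R|>5L$.

Consider the $R$-line based at $s$ and the $R'$-line based at $o$. The points $s$ and $sU$ of the first lie within $\varepsilon$ of the points $o$ and $U'$ of the second. By Lemma 4.3, the lines coincide, and $sRs^{-1}$ and $R'$ generate the same conjugate of some $\langle h_u\rangle$. The four points show that the two lines are read in the same direction. Hence $sRs^{-1}=R'$, and $U$ is not a piece. ∎

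Let $K$ be the normal closure of $\mathcal R$, and put $H'=H/K$. By Theorem 4.2(a), $X'$ is $5000L$-hyperbolic. By Theorem 4.2(b) with $t=1$,
$$|k|\ge769L\qquad\text{for all }k\in K\setminus\{1\}.\tag{4.3}$$
This proves **Proposition 4.1(1)**.

### 4.3 Bypasses

Relator lines project to *relator loops* in $X'$. We claim that
$$\text{vertices at cyclic distance $s$ on a relator loop are at distance at least $s/2$ in $X'$.}\tag{4.4}$$
The shorter arc between them lifts to a geodesic in $X$. If their distance $t$ in $X'$ is less than $s$, then (4.3) gives $s+t\ge769L$. Since $s\le501L$, this implies $t\ge s/2$.

Let $\sigma$ be a thin segment of length $L$. By (4.2) and (F1), its ends and midpoint are $O(1)$-close to those of an arc of length $L+O(1)$ on a relator line. The complementary arc of the relator loop has length $999L+O(1)$. By (4.4), it stays at distance at least $L/4-O(1)$ from the image of the midpoint of $\sigma$. Adding two paths of length $O(1)$ gives a bypass. This proves **Proposition 4.1(3)**.

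### 4.4 Periodic lines

**Lemma 4.5.** *Fix $D$. Let $W\notin K$ be cyclically minimal in $H$. If two points $x,y$ of a $W$-line in $X$ lie within $D$ of one relator line $A$, then $d(x,y)<|W|+5L$.*

*Proof.* The subpath from $x$ to $y$ lies within $D'=D+O(1)$ of $A$. Let $w$ be the conjugate of $W^{\pm1}$ that shifts the line by one period from $x$ towards $y$. If $d(x,y)\ge|W|+5L$, then $wx$ and $y$ lie in $\mathcal N_{D'}(A)\cap\mathcal N_{D'}(wA)$ and are at least $5L$ apart. Lemma 4.3 gives $w\in K$, a contradiction. ∎

**Lemma 4.6.** *$H'$ is torsion-free.*

*Proof.* Suppose not. Let $W$ be a shortest word representing a nontrivial torsion element of $H'$. Then $W\notin K$ is cyclically minimal in $H$, and $W^m\in K\setminus\{1\}$ for some $m$.

Apply Theorem 4.2(b) to a geodesic word for $W^m$, and use (F1) and (F4). We obtain a subpath of a $W$-line that lies within $O(1)$ of a relator line and has ends at least $768L$ apart. Lemma 4.5 gives $|W|>763L$.

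The first $600L$ letters of this subpath therefore form a geodesic subword of a cyclic shift of $W$. Going the other way around the relator loop replaces them, in $H'$, by $400L+O(1)$ letters. This contradicts the choice of $W$. ∎

**Lemma 4.7.** *Let $c\in\{a,b\}$. Let $\tau$ be a geodesic word in $H$ that equals $c^m$ in $H'$ but not in $H$. Then there is a geodesic word $\tau'$ in $H$ that equals $c^m$ in $H'$ and has $|\tau'|\le|\tau|-500L$. Read from $o$ in $X'$, it lies within $O(1)$ of the union of $\tau$ and one relator loop.*

*Proof.* Apply Theorem 4.2(b) to $q_1=\tau$ and $q_2=c^{-m}$. Lemma 4.5 gives $|V_2|\le5L+O(1)$, so $|V_1|\ge760L$. In $H$ we can write
$$\tau=\tau_1\,sV_1s'\,\tau_2,$$
where $\tau_1$ is a prefix and $\tau_2$ is a suffix of $\tau$, and $|s|,|s'|\le\varepsilon$. Choose $V$ with $V_1V\in\mathcal R$.

The word $\tau_1sV^{-1}s'\tau_2$ equals $\tau$ in $H'$. Its length is at most $|\tau|-520L+O(1)$. In $X'$ it stays within $\varepsilon$ of the union of $\tau$ and one relator loop. Let $\tau'$ be a geodesic word for it in $H$. By slimness of polygons, $\tau'$ stays within $O(1)$ of it. ∎

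It follows that **$a$-lines and $b$-lines are geodesic in $X'$**. Otherwise Lemma 4.7 would shorten a shortest word representing $c^m$ in $H'$.

### 4.5 The $a$-lines are uniformly protected

**Lemma 4.8.** *Let $\sigma$ be an $a$-segment in $X'$. Suppose its ends are joined by a path $p$ of length at most $kL$ that consists of at most $k$ geodesics. Then $\sigma$ lies within $O_k(1)$ of $p$.*

*Proof.* Lift $p$ to $X$ and join the ends of the lift by a geodesic $\tau$. This geodesic lies within $k\delta$ of the lift. After at most $k$ applications of Lemma 4.7, we reach a geodesic word equal in $H$ to the label of $\sigma$. Hence there are an integer $D=O_k(1)$ and relator loops $\Omega_1,\dots,\Omega_j$, with $j\le k$, such that
$$\sigma\subset\mathcal N_D(p\cup\Omega_1\cup\dots\cup\Omega_j).$$

Suppose vertices $x,y\in\sigma$ with $d(x,y)\le L$ both lie within $D$ of $\Omega_i$. By (4.4), nearby vertices of $\Omega_i$ bound an arc of length at most $2L+4D$. The whole configuration lifts isometrically to $X$, by Proposition 4.1(1).

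In $X$ we obtain a subpath of a translate of some $\Lambda_u$ whose ends are $O_k(1)$-close to the lifts of $x$ and $y$. This subpath stays $O_k(1)$-close to one coset. By (4.1), it meets each thin segment in length $O_k(1)$. It therefore contains no complete thin segment, and its total length is $O_k(1)$. Thus $d(x,y)\le D'$ for an integer $D'=O_k(1)$.

Among any $k(D'+1)+1$ consecutive vertices of $\sigma$, at most $D'+1$ are within $D$ of any one loop. So one of them is within $D$ of $p$. Since the ends of $\sigma$ lie on $p$, the lemma follows. ∎

**Lemma 4.9.** *For all $i,j\ge0$, every $J$-path $p$ in $X'$ from $a^{-i}$ to $a^j$ passes within $O_J(1)$ of $o$.*

*Proof.* After rescaling by $1/L$, the space $X'$ is $5000$-hyperbolic. So there is an integer $M$, depending only on $J$, such that a geodesic joining the ends of any $(J+2)$-path lies within $ML$ of that path. Put $r=(M+2)L$.

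If $i>r$, prepend to $p$ the $a$-segment from $a^{-r}$ to $a^{-i}$. If $j>r$, append the $a$-segment from $a^j$ to $a^r$. We now have a $(J+2)$-path with both ends in $B(o,r)$.

From each of its quasi-geodesic pieces that meets this ball, keep the part between the first and last visits. The stretches between consecutive kept parts are $(J+2)$-paths avoiding the open ball. Replace each stretch by a geodesic. By the choice of $r$, these geodesics miss $B(o,L)$.

The resulting path $p'$ satisfies $p'\cap B(o,L)\subset p$. It has at most $2J+4$ quasi-geodesic pieces, each with ends in $B(o,r)$. So it can be subdivided into $O_J(1)$ quasi-geodesics of diameter at most $L$.

Each of these lifts isometrically to $X$. By the Morse lemma in $X$, its ends are joined by a geodesic lying within $O_J(1)$ of it. Apply Lemma 4.8 to the concatenation of these geodesics. We get $d(o,p')=O_J(1)$. This is less than $L$, so $d(o,p)=O_J(1)$. ∎

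This proves **Proposition 4.1(2)**.

Finally, suppose an $a$-line and a $b$-line in $X'$ are at finite Hausdorff distance. Join far apart vertices of the $a$-line by $3$-paths that cross to the $b$-line, follow it, and cross back. By Lemma 4.9, every vertex of the $a$-line lies within $O(1)$ of the $b$-line. Lifting a portion of length $L$ to $X$ contradicts (4.1), because $b$-segments are thin.

Thus $H'$ is good, and Proposition 4.1 is proved. ∎

## 5. Proof of Theorem B

### 5.1 The group

Let $G_0=F(a,b)$, which is good, and put $L_{-1}=r_{-1}=1$. Set $c_n=a$ for even $n$ and $c_n=b$ for odd $n$.

Suppose $G_n$ is good, with hyperbolicity constant $\delta_n$. Apply Proposition 4.1 with $c_n$ in the role of $a$ and with $J=n+3$. Make the following choices in order.

1. Choose a sufficiently large $T_n\ge12\delta_n+L_{n-1}+2$. Let $D_n$ be the constant given by the proposition.
2. Choose an integer $r_n>r_{n-1}$ with $\kappa(r_n)\ge D_n$. This is possible because $\kappa$ is unbounded.
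3. Choose a sufficiently large $L_n\ge100(n+3)(L_{n-1}+r_n)$. Let $G_{n+1}$ be the resulting good quotient.

Let $G$ be the direct limit. It is torsion-free, and its $a$-lines and $b$-lines are geodesics. The map $G_n\to G$ sends balls of radius $100L_n$ isometrically onto balls. In particular, a word of length $L_n$ that is bypassed in $G_{n+1}$ is also bypassed in $G$.

### 5.2 There is a $\kappa$-Morse ray

Let $r$ be an integer with $r_n\le r<r_{n+1}$. The balls of radius $(n+3)r$ in $G_{n+1}$ and $G$ are isometric, and $D_n\le\kappa(r)$. By Proposition 4.1(2), the pair $c_n^{\pm r}$ is an $(n+3,r,\kappa(r))$-gate in $G$. Proposition 3.1 gives $\partial_\kappa G\ne\emptyset$.

### 5.3 There is no Morse ray

Suppose $\gamma$ is a Morse geodesic ray in $G$. Choose $M$ so that all $(3,0)$-quasi-geodesics with ends on $\gamma$ lie in $\mathcal N_M(\gamma)$.

**Claim.** *For each $n\ge1$, the set $\mathcal N_M(\gamma)$ contains a bypassed geodesic of length $L_n$ or $L_{n-1}$.*

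The label of $\gamma[0,L_n]$ is geodesic in $G_n$. If it is $T_n$-thin there, with respect to $c_n$-lines, then it is bypassed in $G$ and we are done.

Otherwise there are $x,y\in\gamma$ with $d(x,y)\ge T_n$ that lie within $2\delta_n$ of one $c_n$-line in $G$. Let $x',y'$ be nearest points to them on this line. Then
$$d(x',y')\ge8\delta_n+L_{n-1}+2.$$
Consider the path $[x,x']\cup[x',y']\cup[y',y]$, with its middle piece on the line. It is a $(3,0)$-quasi-geodesic. For points on adjacent pieces, this follows from the nearest point property. For points on the two outer pieces, it follows from
$$d(x',y')+4\delta_n\le3\big(d(x',y')-4\delta_n\big).$$

Hence $[x',y']\subset\mathcal N_M(\gamma)$. This segment contains a $c_n$-segment of length $L_{n-1}$. At step $n-1$ the letter $c_n$ played the role of $b$, so that segment is bypassed by Proposition 4.1(3). This proves the claim.

Take a segment as in the claim, of length $\ell$ much larger than $M$. Choose $x,m,y\in\gamma$ within $M$ of its first point, midpoint and last point. Then $m$ lies between $x$ and $y$. Moreover, $x$ and $y$ are joined by a path of length at most $1001\ell$ that misses $B(m,\ell/6)$.

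Stretch this ball by $\lambda=20000$, and let $\beta$ be a $d_\lambda$-geodesic from $x$ to $y$. Its $d_\lambda$-length is at most $1001\ell<\lambda\ell/12$. So $\beta$ misses $B(m,\ell/12)$.

On the other hand, $\beta$ is a $(\lambda,0)$-quasi-geodesic in the original metric. It therefore lies within some $M'$ of $\gamma$, where $M'$ does not depend on $\ell$. By connectedness, some point of $\beta$ is within $M'$ of both the part of $\gamma$ before $m$ and the part after $m$. That point is within $3M'$ of $m$.

Thus $\ell\le36M'$. This is impossible, since $L_n\to\infty$. Theorem B follows. ∎
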